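\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\id}{\mathrm{id}}

\title[Marked cycles and cycle statistics]{Marked cycles and the character
decomposition of cycle statistics on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a proof, under a page long, of Arcona's formula for the irreducible
character decomposition of $(a_j)^r$, where $a_j$ counts the $j$-cycles of a
permutation in $S_n$ and $n\ge 2rj$. It needs only the Murnaghan--Nakayama rule
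and the orthogonality of characters. The identity behind it also gives short
proofs of Arcona's three Poisson limit theorems for the star transposition and
random transposition walks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $a_j(\sigma)$ be the number of $j$-cycles of $\sigma\in S_n$. When $\sigma$
is uniform, the Poisson$(1/j)$ limit of $a_j$ has a classical proof by counting:
mark $s$ of the $j$-cycles, and let the rest of the permutation be arbitrary;
see \cite{AT92}. This count gives the coefficient of the trivial character in
the falling factorial $(a_j)_s=a_j(a_j-1)\cdots(a_j-s+1)$. In this paper we run
the same count against every irreducible character. Ordinary powers are then
recovered from
\begin{equation}\label{eq:stirling}
x^r=\sum_{s=0}^r S(r,s)\,(x)_s,
\end{equation}
where the $S(r,s)$ are the Stirling numbers of the second kind.

Our notation is as follows. For a partition $\lambda\vdash n$, let $\chi^\lambda$
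be the corresponding irreducible character, $d_\lambda$ its degree, and
$\bar\lambda=(\lambda_2,\lambda_3,\dots)$. For a sequence
$\rho=(\rho_1,\dots,\rho_s)$ of positive integers with sum $|\rho|$, and for
$\mu\vdash|\rho|$, let $\chi^\mu_\rho$ be the value of $\chi^\mu$ at a
permutation with cycle lengths $\rho_1,\dots,\rho_s$. We set
$\chi^\varnothing_\varnothing=1$. If $T\subseteq[s]=\{1,\dots,s\}$, then $\rho_T$
is the subsequence of $\rho$ indexed by $T$.

Our main purpose is a simple proof of the central theorem of Arcona \cite{A25}.

\begin{theorem}[{\cite[Theorem 1.1]{A25}}]\label{thm:main}
For integers $j\ge1$, $r\ge0$ and $n\ge 2rj$, we have on $S_n$
\[
(a_j)^r=\frac1{j^r}\sum_{\lambda\vdash n}m^j_{\lambda,r}\,\chi^\lambda,
\]
where
\[
m^j_{\lambda,r}=\chi^{\bar\lambda}_{(j^t)}\sum_{s=t}^r S(r,s)\binom st j^{r-s}
\]
if $|\bar\lambda|=tj$ for an integer $0\le t\le r$, and $m^j_{\lambda,r}=0$ for
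all other $\lambda$.
\end{theorem}

The proof in \cite{A25} builds a signed Bratteli diagram from a tensor identity,
derives a three-term recurrence for its paths, and constructs two
correspondences between sequences of abacus moves. Ours has two steps and uses
none of these. Marking $s$ cycles shows that the coefficient of $\chi^\lambda$
in $j^s(a_j)_s$ is the signed number of ways to strip $s$ rim hooks of size $j$
from $\lambda$ so that a single row remains. When $n\ge2sj$, the stripped cells
form two pieces that do not touch, namely $\bar\lambda$ and the end of the first
row. Choosing which $t$ hooks come from $\bar\lambda$ gives
$\binom st\chi^{\bar\lambda}_{(j^t)}$, and \eqref{eq:stirling} does the rest.

Both steps have precedents. For $r=1$ the decomposition is due to Alon and Kozma
\cite{AK13}, and our first step for one marked cycle is equivalent to their
formula for the Frobenius characteristic of $a_j$. For $j=1$ it is found in
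\cite{BHH17,D15,F24}. The closest argument to ours is that of Fulman
\cite[Section 2]{F24}, who splits the same skew shape in order to count standard
tableaux. Our second step is his idea, with rim hooks in place of cells. He
reaches the skew shape through card shuffling or, following Miller, through the
commutation relation for induction and restriction; marking cycles replaces
these arguments and works for every $j$.

The identity that the two steps prove, Proposition \ref{prop:key}, is not new. It
is an inverted form of the classical formula for character polynomials
\cite[I.7, Examples 13--14]{M95}, \cite{GG09}, and it can be read from the
relations among the bases $\overline{\mathbf p}_\rho$, $\mathbf p_\rho$ and
$\tilde s_\mu$ of Orellana and Zabrocki \cite[Section 2]{OZ19}. So Theorem
\ref{thm:main} can also be deduced from that theory. Such a deduction, however,
assumes a formula that is equivalent to the identity in question. We prove the
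identity directly, with no symmetric functions, generating functions or
character polynomials.

The same identity shortens the proofs of the three applications in \cite{A25}.
The first two concern a product of $k$ independent \emph{star transpositions},
each uniform on $\{(1\,i):2\le i\le n\}$. All limits are in distribution as
$n\to\infty$.

\begin{theorem}[{\cite[Theorem 1.2]{A25}}]\label{thm:fix}
Let $c\in\mathbb R$. For a product of $k=\lfloor n\log n+cn\rfloor$ star
transpositions, $a_1$ converges to $\mathrm{Poisson}(1+e^{-c})$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{A25}}]\label{thm:star}
Let $j\ge2$ and $c>0$. For a product of $k=\lfloor cn\rfloor$ star
transpositions, $a_j$ converges to
$\mathrm{Poisson}\bigl((1-e^{-jc})/j\bigr)$.
\end{theorem}

The third concerns independent \emph{random transpositions}, each uniform on all
$\binom n2$ transpositions. Its case $j=1$ goes back to Matthews \cite{M88}.

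\begin{theorem}[{\cite[Theorem 1.4]{A25}}]\label{thm:rt}
Let $j\ge1$ and $c\in\mathbb R$. For a product of
\[
k=\Bigl\lfloor \frac n{2j}\bigl(\log n+(j-1)\log\log n+c\bigr)\Bigr\rfloor
\]
random transpositions, $a_j$ converges to
$\mathrm{Poisson}\bigl((1+e^{-c}/j!)/j\bigr)$.
\end{theorem}

For these three theorems we keep several ideas of \cite{A25}: grouping characters
into clusters, isolating the first-row eigenvalue of the star walk, and
extracting the main term for random transpositions by counting cycles and
applying D\'enes's formula. The saving comes from one exact evaluation, Lemma
\ref{lem:D}. With it, the binomial theorem replaces the shifted-symmetric
expansions and completed cycles used there.

Section \ref{sec:prelim} collects the classical facts that we need and states
Proposition \ref{prop:key}. Sections \ref{sec:star} and \ref{sec:rt} apply it to
the two walks. Section \ref{sec:proof} proves Proposition \ref{prop:key} and
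Theorem \ref{thm:main}; it can be read immediately after Definition
\ref{def:FK}. No result of \cite{A25} is used in any proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Characters of $S_n$}

The characters $\chi^\lambda$ are real, and they form an orthonormal basis of the
class functions for the inner product
$\langle f,g\rangle=\frac1{n!}\sum_{\sigma}f(\sigma)g(\sigma)$. The trivial
character is $\chi^{(n)}$.

A \emph{rim hook} is an edge-connected skew diagram with no $2\times2$ block. Its
sign is $(-1)^{h-1}$ if it occupies $h$ rows. When $|\lambda|=|\nu|+|\rho|$, let
$\chi^{\lambda/\nu}_\rho$ be the number of ways to pass from $\lambda$ to $\nu$
through Young diagrams by deleting rim hooks of sizes $\rho_1,\dots,\rho_s$ in
this order, each way being counted with the product of the signs of its hooks.
This number is $0$ unless $\nu\subseteq\lambda$. Applied to $s$ cycles in turn,
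the Murnaghan--Nakayama rule reads as follows.

\begin{theorem}[{\cite[Theorem 4.10.2]{S01}}]\label{thm:MN}
Suppose that $\sigma\in S_n$ consists of disjoint cycles of lengths
$\rho_1,\dots,\rho_s$ and a permutation $\tau$ of the other $\ell=n-|\rho|$
letters. Then, for $\lambda\vdash n$,
\[
\chi^\lambda(\sigma)=\sum_{\nu\vdash\ell}\chi^{\lambda/\nu}_\rho\,\chi^\nu(\tau).
\]
In particular, $\chi^{\lambda/\varnothing}_\rho=\chi^\lambda_\rho$ when
$|\rho|=n$.
\end{theorem}

\subsection{Marked cycles and clusters}

\begin{definition}\label{def:FK}
Let $\rho=(\rho_1,\dots,\rho_s)$. A \textbf{$\rho$-marking} of $\sigma\in S_n$ is
an ordered list of $s$ distinct cycles of $\sigma$, of lengths
$\rho_1,\dots,\rho_s$ respectively. Put
\[
F_\rho(\sigma)=\rho_1\cdots\rho_s\cdot\#\{\text{$\rho$-markings of }\sigma\}.
\]
For $n\ge2|\rho|$, the \textbf{cluster} indexed by $\rho$ is the class function
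\[
K_\rho=\sum_{\mu\vdash|\rho|}\chi^\mu_\rho\,\chi^{(n-|\rho|,\mu)}.
\]
\end{definition}

Thus $F_{(j^s)}=j^s(a_j)_s$ and $K_\varnothing=1$. The clusters of \cite{A25} are
the $K_{(j^t)}$. The following identity is proved in Section \ref{sec:proof}.

\begin{proposition}\label{prop:key}
If $\rho$ has $s$ parts and $n\ge2|\rho|$, then
$F_\rho=\sum_{T\subseteq[s]}K_{\rho_T}$. In particular, for $n\ge2sj$,
\begin{equation}\label{eq:factorial}
j^s(a_j)_s=\sum_{t=0}^s\binom st K_{(j^t)}.
\end{equation}
\end{proposition}

The rest of this section is needed only for the random walks. Write
\[
D_n(\rho)=K_\rho(\id)=\sum_{\mu\vdash|\rho|}\chi^\mu_\rho\,d_{(n-|\rho|,\mu)}.
\]

\begin{lemma}\label{lem:D}
Suppose that $\rho$ has $s$ parts, exactly $f$ of which equal $1$, and that
$n\ge2|\rho|$. Then
\[
D_n(\rho)=\sum_{i=0}^f(-1)^{s-i}\binom fi (n)_i .
\]
Hence $|D_n(\rho)|\le(2n)^f$, $D_n((1^s))\sim n^s$ as $n\to\infty$, and
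$D_n((j^s))=(-1)^s$ for $j\ge2$.
\end{lemma}

\begin{proof}
Inclusion--exclusion in Proposition \ref{prop:key} gives
$K_\rho=\sum_{T\subseteq[s]}(-1)^{s-|T|}F_{\rho_T}$. At the identity,
$F_{\rho_T}$ equals $(n)_{|T|}$ if every part of $\rho_T$ is $1$, and it
vanishes otherwise.
\end{proof}

\subsection{Cycle statistics along random walks}

\begin{lemma}\label{lem:poisson}
Fix $j\ge1$ and $x>-1$. If random permutations $\sigma\in S_n$ satisfy
$\E K_{(j^t)}(\sigma)\to x^t$ for each $t\ge1$ as $n\to\infty$, then
$a_j(\sigma)$ converges to $\mathrm{Poisson}((1+x)/j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:factorial}, $\E(a_j)_s\to((1+x)/j)^s$ for each $s$. These are the
factorial moments of the stated Poisson law, so the method of moments
\cite[Theorems 30.1--30.2]{B95} applies.
\end{proof}

We use two classical spectral facts. Let $\lambda^i$ be $\lambda$ with the last
cell of row $i$ removed, whenever this is a partition. In the irreducible
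representation indexed by $\lambda\vdash n$, the element $\sum_{i=2}^n(1\,i)$ has
eigenvalues $\lambda_i-i$, with multiplicities $d_{\lambda^i}$ \cite{FOW85}. In
the same representation, the sum of all transpositions acts as the scalar
$\ct(\lambda)=\sum_{(u,v)\in\lambda}(v-u)$, where $u$ is the row and $v$ the
column of a cell \cite{DS81}. Taking traces of $k$th powers, we get for a product
$\sigma$ of $k$ steps
\begin{align}
\E\chi^\lambda(\sigma)&=\sum_i d_{\lambda^i}\Bigl(\frac{\lambda_i-i}{n-1}\Bigr)^k
&&\text{(star transpositions)},\label{eq:star}\\
\E\chi^\lambda(\sigma)&=d_\lambda\Bigl(\ct(\lambda)\Big/\binom n2\Bigr)^k
&&\text{(random transpositions)}.\label{eq:rt}
\end{align}

\section{Fixed points and $j$-cycles in the star transposition walk}
\label{sec:star}

A single estimate covers Theorems \ref{thm:fix} and \ref{thm:star}.

\begin{lemma}\label{lem:star}
Fix $\rho$ with $m=|\rho|\ge1$. If $\sigma$ is a product of $k$ star
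transpositions, and $k\to\infty$ as $n\to\infty$, then
\[
\E K_\rho(\sigma)=\Bigl(1-\frac m{n-1}\Bigr)^kD_{n-1}(\rho)+o(1).
\]
\end{lemma}

\begin{proof}
Let $n>2m$ and $\lambda=(n-m,\mu)$ with $\mu\vdash m$. The term $i=1$ of
\eqref{eq:star} is $d_{(n-1-m,\mu)}(1-\frac m{n-1})^k$. For the other terms,
$|\lambda_i-i|\le m$. Also $d_{\lambda^i}\le d_\lambda\le n^m$, because a
standard tableau is determined by its entries below the first row. So these
terms contribute $O\bigl(n^m(\frac m{n-1})^k\bigr)=o(1)$. Multiply by
$\chi^\mu_\rho$ and sum over $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fix}]
Here $(1-\frac t{n-1})^k\sim n^{-t}e^{-tc}$, while $D_{n-1}((1^t))\sim n^t$ by
Lemma \ref{lem:D}. Lemma \ref{lem:star} gives $\E K_{(1^t)}\to e^{-tc}$, and
Lemma \ref{lem:poisson} applies with $x=e^{-c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Now $(1-\frac{tj}{n-1})^k\to e^{-tjc}$ and $D_{n-1}((j^t))=(-1)^t$. In the same
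way, Lemma \ref{lem:poisson} applies with $x=-e^{-jc}$.
\end{proof}

\section{The $j$-cycles in the random transposition walk}\label{sec:rt}

Fix $j,t\ge1$, put $m=tj$ and $b=m-t$, and choose $\gamma\in S_m$ of cycle type
$(j^t)$. For $\pi\in S_m$, let $D_n(\pi)$ be the value of $D_n$ at the cycle type
of $\pi$. Since the sum of the transpositions of $S_m$ acts by $\ct(\mu)$ in the
representation indexed by $\mu$, for $q\ge0$ and $n\ge2m$ we have
\begin{equation}\label{eq:W}
W_q:=\sum_{\mu\vdash m}d_{(n-m,\mu)}\,\chi^\mu(\gamma)\,\ct(\mu)^q
=\sum_{\tau_1,\dots,\tau_q}D_n(\gamma\tau_1\cdots\tau_q),
\end{equation}
where each $\tau_i$ runs over the transpositions of $S_m$.

\begin{lemma}\label{lem:W}
For all $q\ge0$ we have $|W_q|\le2^m\binom m2^q n^{\min(t+q,\,m)}$. As
$n\to\infty$,
\[
W_b\sim b!\,\Bigl(\frac{j^{j-2}}{(j-1)!}\Bigr)^t n^m.
\]
\end{lemma}

\begin{proof}
Multiplication by a transposition either splits one cycle or merges two. Hence
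$\gamma\tau_1\cdots\tau_q$ has at most $\min(t+q,m)$ cycles, and so at most that
many fixed points. The bound follows from \eqref{eq:W} and Lemma \ref{lem:D}.

For $q=b$, a product other than the identity contributes $O(n^{m-1})$ to
\eqref{eq:W}, and the identity contributes $(1+o(1))n^m$. To reach the identity,
the number of cycles must rise from $t$ to $m$ in $b$ steps, so every step must
be a split. Therefore $(\tau_1,\dots,\tau_b)$ is an interleaving of $t$
sequences, each of which factors the inverse of one cycle of $\gamma$ into $j-1$
transpositions. Conversely, every such interleaving gives the identity. By
D\'enes's theorem \cite{D59}, a $j$-cycle has $j^{j-2}$ ordered factorizations
into $j-1$ transpositions, and there are $b!/((j-1)!)^t$ ways to interleave.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rt}]
Put $A=\binom{n-m}2-m$, so that $\ct((n-m,\mu))=A+\ct(\mu)$. By \eqref{eq:rt} and
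the binomial theorem,
\begin{equation}\label{eq:binomial}
\E K_{(j^t)}=\Bigl(A\Big/\binom n2\Bigr)^k\;\sum_{q=0}^k\binom kq A^{-q}\,W_q .
\end{equation}
Let $\varepsilon=k/A\sim(\log n)/(jn)$. Then $\varepsilon\to0$,
$n\varepsilon\to\infty$ and $\binom kqA^{-q}\le\varepsilon^q$. By Lemma
\ref{lem:W}, each term of the sum with $q<b$ is $O(n^t(n\varepsilon)^q)$, and the
terms with $q>b$ total $O(n^m\varepsilon^{b+1})$. Both bounds are of smaller
order than $n^t(n\varepsilon)^b=n^m\varepsilon^b$. So the sum is asymptotic to
its term $q=b$, that is, to
\[
\frac{\varepsilon^b}{b!}\,W_b
\sim n^t\Bigl(\frac{\log n}j\Bigr)^{t(j-1)}\Bigl(\frac{j^{j-2}}{(j-1)!}\Bigr)^t
=\Bigl(\frac{n(\log n)^{j-1}}{j!}\Bigr)^t .
\]
The first factor in \eqref{eq:binomial} is
\[
\Bigl(1-\frac{2m}n+O(n^{-2})\Bigr)^k\sim e^{-2mk/n}
\sim\Bigl(\frac{e^{-c}}{n(\log n)^{j-1}}\Bigr)^t .
\]
Thus $\E K_{(j^t)}\to(e^{-c}/j!)^t$, and Lemma \ref{lem:poisson} completes the
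proof.
\end{proof}

\section{Marked cycles and proof of Theorem \ref{thm:main}}\label{sec:proof}

This section uses only Theorem \ref{thm:MN}, orthogonality and
\eqref{eq:stirling}.

\begin{proof}[Proof of Proposition \ref{prop:key}]
Fix $\lambda\vdash n$ and put $\ell=n-|\rho|$. By the definition of the clusters,
we must show that
\begin{equation}\label{eq:goal}
\langle F_\rho,\chi^\lambda\rangle
=\sum_{\substack{T\subseteq[s]\\ |\rho_T|=|\bar\lambda|}}
\chi^{\bar\lambda}_{\rho_T}.
\end{equation}

\smallskip
\noindent\emph{Step 1: average over the unmarked letters.}
A permutation with a $\rho$-marking is specified by its list of marked cycles,
which can be chosen in $n!/(\ell!\,\rho_1\cdots\rho_s)$ ways, and by an arbitrary
permutation $\tau$ of the other $\ell$ letters. Hence, by Theorem \ref{thm:MN},
\begin{equation}\label{eq:skew}
\langle F_\rho,\chi^\lambda\rangle
=\frac1{\ell!}\sum_{\tau\in S_\ell}\ \sum_{\nu\vdash\ell}
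\chi^{\lambda/\nu}_\rho\,\chi^\nu(\tau)
=\chi^{\lambda/(\ell)}_\rho,
\end{equation}
since $\chi^\nu$ has average $1$ if $\nu=(\ell)$ and average $0$ otherwise.

\smallskip
\noindent\emph{Step 2: split the shape.}
If $\lambda_1<\ell$, then $(\ell)\not\subseteq\lambda$ and
$|\bar\lambda|>|\rho|$, so both sides of \eqref{eq:goal} vanish. Otherwise
\[
\lambda_2\le n-\lambda_1\le|\rho|\le\ell .
\]
The shape $\lambda/(\ell)$ then consists of two pieces with no row or column in
common: the cells of the first row beyond column $\ell$, and a copy of
$\bar\lambda$ within the first $\ell$ columns. Each rim hook, being connected,
lies in one piece. Deletions from one piece do not restrict deletions from the
other, because the first row never becomes shorter than $\ell\ge\lambda_2$.

Let $T$ be the set of indices of the hooks deleted from $\bar\lambda$, so that
$|\rho_T|=|\bar\lambda|$. Given any such $T$, the other hooks exhaust the piece in
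the first row in exactly one way, and each has sign $+1$. The hooks indexed by
$T$ have signed count
$\chi^{\bar\lambda/\varnothing}_{\rho_T}=\chi^{\bar\lambda}_{\rho_T}$. Summing
over $T$ turns \eqref{eq:skew} into \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $n\ge2rj$, identity \eqref{eq:factorial} holds for every $s\le r$. By
\eqref{eq:stirling},
\[
j^r(a_j)^r=\sum_{s=0}^rS(r,s)\,j^{r-s}\cdot j^s(a_j)_s
=\sum_{t=0}^r\Bigl(\sum_{s=t}^rS(r,s)\binom st j^{r-s}\Bigr)K_{(j^t)} .
\]
The coefficient of $\chi^\lambda$ in $K_{(j^t)}$ is $\chi^{\bar\lambda}_{(j^t)}$
if $|\bar\lambda|=tj$, and is $0$ otherwise.
\end{proof}

\begin{remark}
Section 6.3 of \cite{A25} leaves open a formula for
$m^j_{\lambda,r}=j^r\langle(a_j)^r,\chi^\lambda\rangle$ when $n<2rj$. Step 1
requires only $n\ge|\rho|$, and $F_\rho=0$ if $n<|\rho|$. So for every $n$,
\[
m^j_{\lambda,r}=\sum_{0\le s\le\min(r,\,n/j)}
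S(r,s)\,j^{r-s}\,\chi^{\lambda/(n-sj)}_{(j^s)} .
\]
Step 2 requires only $\lambda_2\le\ell$. So the closed form in Theorem
\ref{thm:main} holds for each $\lambda$ with $\lambda_2\le n-rj$. For $j=1$ these
two statements are the formulas of Fulman \cite[Theorem 2.1]{F24} and Ding
\cite{D15}, respectively.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AK13}
G.~Alon and G.~Kozma, \emph{The probability of long cycles in interchange
processes}, Duke Math. J. \textbf{162} (2013); arXiv:1009.3723.

\bibitem{A25}
D.~Arcona, \emph{Representation theory and cycle statistics for random walks on
the symmetric group}, arXiv:2512.13969, version dated August 27, 2026.

\bibitem{AT92}
R.~Arratia and S.~Tavar\'e, \emph{The cycle structure of random permutations},
Ann. Probab. \textbf{20} (1992), 1567--1591.

\bibitem{BHH17}
G.~Benkart, T.~Halverson and N.~Harman, \emph{Dimensions of irreducible modules
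for partition algebras and tensor power multiplicities for symmetric and
alternating groups}, J. Algebraic Combin. \textbf{46} (2017), 77--108.

\bibitem{B95}
P.~Billingsley, \emph{Probability and Measure}, 3rd ed., Wiley, 1995.

\bibitem{D59}
J.~D\'enes, \emph{The representation of a permutation as the product of a minimal
number of transpositions, and its connection with the theory of graphs}, Publ.
Math. Inst. Hungar. Acad. Sci. \textbf{4} (1959), 63--71.

\bibitem{DS81}
P.~Diaconis and M.~Shahshahani, \emph{Generating a random permutation with random
transpositions}, Z. Wahrsch. Verw. Gebiete \textbf{57} (1981), 159--179.

\bibitem{D15}
S.~Ding, \emph{Tensor powers of the defining representation of $S_n$},
arXiv:1508.05433.

\bibitem{FOW85}
L.~Flatto, A.~M. Odlyzko and D.~B. Wales, \emph{Random shuffles and group
representations}, Ann. Probab. \textbf{13} (1985), 154--178.

\bibitem{F24}
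J.~Fulman, \emph{Fixed points of non-uniform permutations and representation
theory of the symmetric group}, arXiv:2406.12139.

\bibitem{GG09}
A.~M. Garsia and A.~Goupil, \emph{Character polynomials, their $q$-analogs and
the Kronecker product}, Electron. J. Combin. \textbf{16}(2) (2009), R19.

\bibitem{M95}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Clarendon Press, 1995.

\bibitem{M88}
P.~Matthews, \emph{A strong uniform time for random transpositions}, J. Theoret.
Probab. \textbf{1} (1988), 411--423.

\bibitem{OZ19}
R.~Orellana and M.~Zabrocki, \emph{The Hopf structure of symmetric group
characters as symmetric functions}, arXiv:1901.00378.

\bibitem{S01}
B.~E. Sagan, \emph{The Symmetric Group}, 2nd ed., Graduate Texts in Mathematics
203, Springer, 2001.

\end{thebibliography}

\end{document}
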